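\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nb}{\bar n}

\begin{document}

\title{\Large Wireless Connectivity from Scratch in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ wireless nodes are placed arbitrarily in the plane, know nothing about each other, and share one channel governed by the SINR model. How long do they need to form a connected network and aggregate their data?

We give a distributed algorithm that does both in $O(\log n)$ slots with high probability. This is optimal on every instance, since aggregation takes $\log_2 n$ slots even when the tree, the schedule and the powers are computed centrally in advance. Earlier distributed bounds grow at least as $\log\Delta$, where $\Delta$ is the ratio of the largest to the smallest distance, or as the number of nodes in range. They are thus no better than linear in $n$ in the worst case, and the dependence on $\Delta$ was thought to be essentially unavoidable.

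The algorithm uses neither positions nor carrier sensing. A node only needs to observe the strength of the messages that it decodes. When power is bounded and positions are known, the result extends to multi-hop networks of diameter $D$, with total time $O(D+\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

A newly deployed wireless network has no infrastructure. Its nodes must find neighbors, agree on links, and choose times and powers at which those links do not disturb each other. All of this has to be negotiated over the very channel that they are trying to organize. We ask how much time this takes in the SINR (or physical) model of interference.

A central planner who sees all the positions can do very well. Halld\'orsson and Mitra \cite{HM12} proved that any $n$ points in the plane can be strongly connected in $O(\log n)$ slots, and that their data can be aggregated with the optimal latency $O(\log n)$. They closed by asking for effective distributed algorithms.

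The obstacle is power control. With uniform power, some instances need $\Omega(n)$ slots \cite{MW06}, and the same holds for essentially every rule that sets the power from the link length alone \cite{HM12}. Good powers depend on the instance, and learning the instance seems to require a working network. Distributed algorithms have broken this circle by sweeping through the length scales one at a time, at a cost of $\log\Delta$, where $\Delta$ is the ratio of the largest to the smallest distance. In this way, \cite{HM12d} builds a first spanning tree in $O(\log\Delta\cdot\log n)$ slots, a bound judged there to be ``probably close to the best possible'', and a tree of logarithmic latency in $O(\log\Delta\cdot\log n\,(\log n+\log\log\Delta))$ slots. But $\log\Delta$ is already linear in $n$ for the points $1,2,4,\dots,2^{n-1}$ on a line, and in general no function of $n$ bounds it.

Our main result is that the sweep is unnecessary. \emph{Starting with no knowledge of the instance, the nodes can build a bi-directional spanning tree, and aggregate their data along it, in $O(\log n)$ slots in total.} Up to a constant factor, forming the network takes no longer than using the best possible aggregation tree once.

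The algorithm repeats one phase of thirteen slots. First, some nodes transmit with heavy-tailed random powers, and the others read a length scale off the strength of what they decode. Nodes then call out with a power determined by this scale, and those who hear a call may reply. A node whose reply gets through hands over its data and retires. No scale or power is remembered from one phase to the next.

The measured scales can be wrong, since a distant crowd may outshout a close neighbor. We therefore do not try to show, as in \cite{HM12}, that a constant fraction of the nodes is removed in each step. We instead give each node a weight between $1/n$ and $1$, which decreases with the population that the node sees around it, and show that a constant fraction of the \emph{weight} is removed. The key lemma charges the effect of wrong measurements to the crowds that cause them.

\paragraph{Outline of the paper.}
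Sec.~\ref{sec:model} gives the model and Sec.~\ref{sec:related} discusses earlier work. The algorithm and its analysis are in Sec.~\ref{sec:main}. We treat noise in Sec.~\ref{sec:noise}, and naming and multi-hop networks in Sec.~\ref{sec:ext}. One counting lemma is proved in Appendix~\ref{app:groups}.

\section{Model and Preliminaries}
\label{sec:model}

The nodes form a set $V$ of $n\ge2$ points in the plane, with distance function $d$. Time is slotted and all nodes start together. In each slot a node either listens or transmits with a power of its choice. If $x$ uses power $P_x$, its \emph{signal} at $y$ has strength $P_x/d(x,y)^\alpha$. A listener $y$ \emph{decodes} $x$ if and only if
\[
\frac{P_x}{d(x,y)^\alpha}\ \ge\ \beta\Big(N+\sum_{z\ne x}\frac{P_z}{d(z,y)^\alpha}\Big),
\]
where $z$ ranges over the transmitters, $\alpha>2$ and $\beta>1$ are constants, and $N$ is the noise. In particular, a decoded signal is stronger than all other signals together. We call a signal \emph{clear} if it is at least $2\beta$ times the sum of the others. A clear signal of strength at least $2\beta N$ is decoded. Following \cite{HM12}, we first allow arbitrary powers and take $N=0$. Secs.~\ref{sec:noise} and \ref{sec:ext} drop these conventions.

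Nodes know $\alpha$ and $\beta$, and have distinct identifiers and private randomness. A node that decodes a message learns the strength of its signal. A node that decodes nothing learns nothing. This is weaker than knowing positions, as in \cite{HM12d}, since a sender could then announce its position and power.

Each node holds a value. The task of \emph{aggregation} is to bring the sum of the values (or another commutative and associative combination) to one node, by passing partial sums in messages. A node decodes at most one message per slot, so the largest number of values that have reached any one node at most doubles per slot. Hence aggregation needs at least $\log_2 n$ slots on every instance.

A \emph{bi-tree} \cite{HM12d} is a rooted spanning tree with two schedules, each specifying slots and powers. In the first, every node reaches its parent after it has heard from all its children. The second uses the reversed links in the reversed order. Their common length is the \emph{latency}. Together they strongly connect $V$.

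We write $f\lesssim g$ for $f=O(g)$, with a constant that depends only on $\alpha$ and $\beta$. Logarithms are to base two. We will use the following property of the plane.
\begin{quote}
\emph{Packing.} For $t\ge1$, a disc of radius $t\rho$ can be split into $O(t^2)$ pieces of diameter less than $\rho$.
\end{quote}

\section{Related Work}
\label{sec:related}

The worst-case study of connectivity began with the $O(\log^4n)$ bound of Moscibroda and Wattenhofer \cite{MW06}. It was lowered to $O(\log^2n)$ in \cite{M07} and to $O(\log n)$ in \cite{HM12}. Halld\'orsson and Tonoyan \cite{HT18} later scheduled the minimum spanning tree in $O(\log^*\Delta)$ slots when the order of the links is immaterial. That result concerns rate, whereas our optimality claim concerns the time to complete an aggregation. These algorithms are centralized, and the distributed version outlined in \cite{HT18} has $\log\Delta$ phases.

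Besides \cite{HM12d}, distributed aggregation was studied by Li et al.\ \cite{LWHL14}, who obtain latency $O(\log\Delta)$, and by Halld\'orsson, Wang and Yu \cite{HWY15}, whose bound on one channel is linear in the number of nodes in range. Bodlaender, Halld\'orsson and Mitra \cite{BHM13} obtain multi-hop schedules of length $O(D+\log n)$ after a distributed preprocessing stage. We know of no earlier distributed algorithm that aggregates every single-hop instance in $o(n)$ slots. Singling out one node is an easier task: it takes $O(\log n+\log\Delta)$ slots with uniform power \cite{FGKN16}, and a constant number with random powers from a large range \cite{HHML20}.

Several of our ingredients are known. Retiring nodes through handshakes is the template of \cite{HM12d}. That heavy-tailed signal strengths let a receiver capture one of many transmitters is classical \cite{HKL97}. Replying with the reciprocal of the received strength corresponds to the dual powers of Kesselheim and V\"ocking \cite{KV10} and to the inverse power echo of FlashLinQ \cite{Wu13}. Our contributions are the rule that turns one measurement into a power, the tests that decide who may reply, and the weighted analysis. The proofs below do not depend on any of the cited results.

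\section{$O(\log n)$ connectivity from scratch}
\label{sec:main}

This section proves the following.

\begin{theorem}\label{thm:main}
Let $V$ be any set of $n$ points in the plane, and let $0<\delta<1$. With probability at least $1-\delta$, algorithm \textbf{Merge} builds a bi-tree on $V$ and delivers the aggregate to its root within $O(\log(n/\delta))$ slots. The latency of the bi-tree obeys the same bound.
\end{theorem}

The algorithm does not use $n$. If the nodes know a polynomial upper bound on $n$, they can all stop after $O(\log n)$ slots. We set
\[
\gamma=\frac{\alpha+2}{2},\qquad p=\frac\alpha\gamma,\qquad
\sigma=\frac{\min\{1,\gamma-2\}}4,\qquad \tau=\frac\sigma4\Big(1-\frac1p\Big),\qquad B=\frac{48\beta}{p-1}.
\]
Thus $1<p<2$, $0<\tau<\sigma\le1/4$ and $2+3\sigma<\gamma<\alpha$. Three more constants $H$, $q$ and $q'$ are fixed in the analysis.

All nodes are initially \emph{active}. They retire through \emph{handshakes}, which have three parts. First, some nodes \emph{call}, in one slot or in two. Next, other nodes \emph{reply} to the caller they decoded, enclosing their current value, while the callers listen. Finally, all callers repeat their last call with the same power. A caller that decoded a reply addressed to it adds the enclosed value to its own, and names the sender in this last message. The named node takes the caller as its parent, retires, and stays silent from then on.

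Algorithm~\ref{alg:merge} describes one phase. The variables $X_v$ and $Y_u$ are exponential with mean one, and all random choices are independent.

\begin{algorithm}
\caption{Merge (one phase, run by the active nodes)}
\label{alg:merge}
\begin{algorithmic}[1]
\STATE \emph{Measurement.} With probability $1/2$, node $v$ becomes a \emph{beacon} and draws $X_v$. In each of three slots it then transmits with power $X_v^{-p}$, boosted in that slot by a factor $B$ with probability $1/B$. A non-beacon $y$ that decodes something becomes \emph{ready}. Its \emph{scale} $h_y$ is $S^{-1/\alpha}$ rounded up to a power of two, where $S$ is the first strength it observed.
\STATE Each ready node becomes a \emph{caller} with probability $q$, and a \emph{callee} otherwise. Only these nodes take part in steps 3 and 4, where calls carry the scale of the caller.
\STATE \emph{Echo handshake.} Each caller $u$ calls with power $h_u^\sigma$. A callee that decodes $u$ replies, with probability $q'$, using the same power $h_u^\sigma$.
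\STATE \emph{Reciprocal handshake.} Each caller $u$ draws $Y_u$ and calls twice, with powers $Y_u^{-p}h_u^\sigma$ and $Y_u^{-p}h_u^\tau$. A callee $z$ is \emph{eligible} if the same caller $u$ is decodable at $z$ both times and $h_u\le Hh_z$. If eligible and not retired, $z$ replies with probability $q'$ using power $1/S_z$, where $S_z$ is the strength at $z$ of the second call of $u$.
\STATE \emph{Plain handshake.} Each active node calls with probability $1/2$, using power $1$. Every other active node that decodes a call replies with power $1$.
\end{algorithmic}
\end{algorithm}

The last slot of a handshake has the same transmitters and powers as the preceding call, so a named node always learns that it was named. Hence the parent pointers always form a forest, whose roots are the active nodes, and each root holds the sum over its tree. Once a single active node is left, we have a bi-tree: the successful replies give the upward schedule, and the naming slots in reverse order give the downward one. It remains to bound the time.

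\subsection{The potential}

Consider a phase that starts with active set $A$, where $|A|\ge2$. For $x\in A$, let $\nu_x$ be the distance from $x$ to the nearest other active node. For $R>0$ define
\[
M(x,R)=\sum_{u\in V}\Big(\frac{R}{R+d(x,u)}\Big)^{\sigma},\qquad \psi(x,R)=\frac1{M(x,R)} .
\]
The sum includes the retired nodes, so these functions never change. One can view $M(x,R)\in[1,n]$ as a blurred count of the nodes within distance $R$ of $x$. The \emph{weight} of $x$ and the \emph{potential} are
\[
\psi_x=\psi(x,\nu_x),\qquad \Phi=\sum_{x\in A}\psi_x .
\]
We put $\Phi=0$ when $|A|=1$. Since $\nu_x$ can only grow, weights can only fall. Our aim is the next lemma.

\begin{lemma}\label{lem:progress}
The expected total weight of the nodes that retire in the phase is $\Omega(\Phi)$.
\end{lemma}

The outcome of the measurement is described by a second function. If there is at least one beacon, let
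\[
r(x,R)=\min_{v\text{ beacon}}X_v^{1/\gamma}\,\big(R+d(x,v)\big),\qquad r_x=r(x,\nu_x).
\]
Clearly $r$ increases and $\psi$ decreases with $R$. Both vary slowly.

\begin{lemma}\label{lem:slow}
Let $R,R'>0$ and $t=(R+R'+d(x,y))/R$. Then
\[
r(y,R')\le t\,r(x,R)\qquad\text{and}\qquad \psi(x,R)\le t^\sigma\psi(y,R').
\]
\end{lemma}
\begin{proof}
For every point $u$, the triangle inequality gives $R'+d(y,u)\le t(R+d(x,u))$, and the first claim follows. By symmetry, $R+d(x,u)\le (tR/R')(R'+d(y,u))$. So each term of $M(y,R')$ is at most $t^\sigma$ times the matching term of $M(x,R)$.
\end{proof}

We look for progress in small \emph{groups} of distinct active nodes. They are of two kinds, defined in terms of a constant $K\ge1$.
\begin{itemize}
\item A \emph{pair} $(y,b)$ satisfies $d(y,b)\le K\min\{\nu_y,\nu_b\}$.
\item A \emph{triple} $(a,y,b)$ satisfies $\nu_a\le\nu_y\le\nu_b$, $d(a,y)\le K\nu_y$ and $d(y,b)\le K\nu_b$. It comes with a set $I\subseteq A\setminus\{y,b\}$ of at least two \emph{inner} nodes, including $a$. We require $d(z,a)\le K\nu_a$ for $z\in I$, and $d(z,y)\ge\nu_b$ for $z\in A\setminus(I\cup\{y\})$.
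\end{itemize}
In both cases $y$ is the \emph{center}. A pair has no inner nodes. Active nodes that are neither inner nor the center are \emph{outer}. In either kind of group,
\begin{equation}\label{eq:outer}
d(y,b)\le K\nu_b\qquad\text{and}\qquad d(y,b)\le K\,d(z,y)\ \text{ for every outer }z .
\end{equation}
The weight $\omega(G)$ of a group $G$ is the least weight of its two or three members. The following is proved in Appendix~\ref{app:groups}.

\begin{lemma}\label{lem:groups}
For a suitable constant $K$, there is a family of groups of total weight $\Omega(\Phi)$ in which each node is a member of $O(1)$ groups.
\end{lemma}

We fix this family. Its total weight is also $O(\Phi)$.

\subsection{The measurement}

\begin{lemma}\label{lem:measure}
(a) Every ready node $y$ has $r_y\lesssim h_y\lesssim r_y$.

(b) Let $U$ be a set of at most three active nodes, and let $w\in A\setminus U$. With probability $\Omega(1)$, $w$ is a beacon and every node of $U$ is a non-beacon that receives a clear signal in step 1.
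\end{lemma}
\begin{proof}
(a) Without boosts, the strongest signal at $y$ is $r(y,0)^{-\alpha}$. A decoded signal is the strongest in its slot, so it lies between $r(y,0)^{-\alpha}$ and $B\,r(y,0)^{-\alpha}$. Every beacon is at distance at least $\nu_y$ from $y$, so $r(y,0)\le r_y\le2r(y,0)$.

(b) With probability at least $1/16$, the set of beacons contains $w$ and avoids $U$. Fix such a set, and let $y\in U$. The unboosted signal of beacon $v$ at $y$ is $T_v^{-p}$, where $T_v=X_vd(v,y)^\gamma$ is exponential with rate $\lambda_v=d(v,y)^{-\gamma}$. Let $T=\min_vT_v$ be attained at $v^*$, and put $Q_y=\sum_{v\ne v^*}(T/T_v)^p$. Given $T$ and $v^*$, the difference $T_v-T$ is exponential with rate $\lambda_v$ for each $v\ne v^*$. Hence
\[
\E[Q_y\mid T,v^*]\le\sum_v\lambda_v\int_0^\infty\Big(\frac T{T+s}\Big)^pds=\frac{T\sum_v\lambda_v}{p-1}.
\]
Since $\E T=1/\sum_v\lambda_v$, we get $\E Q_y\le1/(p-1)$. So with probability at least $1/2$, $\sum_{y\in U}Q_y\le6/(p-1)$.

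Fix values $X_v$ for which this holds, and assign a different slot to each $y\in U$. In the slot of $y$, its beacon $v^*$ is boosted with probability $1/B$. The boosts multiply each other signal by at most $2$ in expectation. So, independently and with probability at least $1/2$, the other signals sum to at most $24T^{-p}/(p-1)$. The signal of $v^*$ is then clear. This happens for all $y\in U$ with probability at least $(2B)^{-3}$.
\end{proof}

\subsection{Interference is small on weighted average}

We now come to the key lemma. Let $0<\kappa\le\sigma$ be a constant. For an active non-beacon $z$, define
\[
W_\kappa(z)=\sup_{\rho\ge\nu_z}\ \sum_{y\in A:\ d(y,z)\ge\rho}\psi_y\Big(\frac{r(z,\rho)}{r_y}\Big)^{\kappa}\Big(\frac{\nu_y}{d(y,z)}\Big)^{\gamma}.
\]
Put $W_\kappa(z)=0$ if $z$ is a beacon or there are no beacons. With $\rho=\nu_z$, the sum measures the weighted harm that $z$ does when it sets its power from its own scale. Larger $\rho$ will cover replies, where $z$ borrows the scale of a caller.

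\begin{lemma}\label{lem:key}
$\E\sum_{z\in A}W_\kappa(z)\lesssim\Phi$.
\end{lemma}
\begin{proof}
Let $\rho_z\ge\nu_z$ be the distance from $z$ to the nearest beacon.

\smallskip\noindent\emph{Step 1: reduction to a sum over scales.}
By Lemma~\ref{lem:slow}, $r(z,\rho)/r_y\le3d(y,z)/\nu_y$ in every term of $W_\kappa(z)$. As $\nu_y\le d(y,z)$, the term is at most $3\psi_y$. Suppose $z$ is the $k$-th closest active node to $y$. If $d(y,z)<\rho_z/2$, then none of the $k$ closest is a beacon, which has probability $2^{-k}$. So the terms with $d(y,z)<\rho_z/2$ contribute at most $3\Phi$ in expectation.

For the other terms, replace $\rho$ by the least power of two that is at least $\max\{\rho,\rho_z\}$. This does not decrease $r(z,\rho)$, and each remaining $y$ has $d(y,z)\ge\rho/4$. Let $R=2^j\rho$ with $j\ge0$, and let $i\ge1$. By packing, $O(4^i)$ nodes $y$ satisfy
\[
R/4\le d(y,z)<R/2\qquad\text{and}\qquad 2^{-i-1}R\le\nu_y<2^{-i}R .
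\]
For them, Lemma~\ref{lem:slow} gives $\psi_y\lesssim2^{\sigma i}\psi(z,R)$ and $r(z,R)\lesssim2^ir_y$. The series $\sum_i2^{(2+\sigma+\kappa-\gamma)i}$ converges. So the remaining terms sum to $O(Z(z,\rho))$, where
\[
Z(z,\rho)=\sum_{j\ge0}\psi(z,2^j\rho)\,g_j^\kappa,\qquad g_j=\frac{r(z,\rho)}{r(z,2^j\rho)}\le1 .
\]

\noindent\emph{Step 2: only loud beacons make $Z$ large.}
Let $J=J(z,\rho)$ be the least integer $J\ge0$ such that at least $M(z,\rho)/2$ nodes of $V$ lie within distance $2^J\rho$ of $z$. Call $v\in A$ \emph{remote} from $(z,\rho)$ if $d(z,v)\ge2^{J+1}\rho$. These notions do not depend on the random choices of the phase.

For $j<J$, at least half of $M(z,\rho)$ comes from nodes farther than $2^j\rho$ from $z$. Their terms grow by a factor of at least $2^{\sigma(j-1)}$ when $\rho$ is replaced by $2^j\rho$. Hence $\psi(z,2^j\rho)\lesssim2^{-\sigma j}\psi(z,\rho)$, and these $j$ contribute $O(\psi(z,\rho))$ to $Z(z,\rho)$.

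For a beacon $v$ at distance $d$ from $z$, let
\[
t_v=\frac{r(z,\rho)}{X_v^{1/\gamma}(\rho+d)}\le1 .
\]
Call $v$ \emph{loud} for $(z,\rho)$ if it is remote and $t_v>(\rho/d)^{\sigma/\gamma}$. Now let $j\ge J$, and let $v$ attain the minimum in $r(z,2^j\rho)$. Then $g_j=t_v(\rho+d)/(2^j\rho+d)$. If $v$ is not remote, then $g_j\le3\cdot2^{J-j}$. If $v$ is remote, then $g_j\le t_v\min\{1,2^{1-j}d/\rho\}$. Unless $v$ is loud, this is at most $2^{(1-j)\sigma/\gamma}$. The indices $j$ that belong to one loud beacon contribute $O(\log(d/\rho))$ to $\sum_jg_j^\kappa$. Altogether,
\begin{equation}\label{eq:Z}
Z(z,\rho)\lesssim\psi_z+\psi(z,\rho)\sum_{v\text{ loud for }(z,\rho)}\log\frac{d(z,v)}\rho .
\end{equation}

\noindent\emph{Step 3: loud beacons are rare.}
Let $k=k(z,\rho)\ge1$ be the number of active nodes within distance $\rho$ of $z$. If $\rho\ge\rho_z$, then some number $l\ge1$ of them are beacons. Let $X^*$ be the least of their variables, so that $r(z,\rho)\le2\rho(X^*)^{1/\gamma}$. A remote node $v$ at distance $d$ is not among these $k$ nodes, and it can be loud only if
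\[
X_v<2^\gamma(\rho/d)^{\gamma-\sigma}X^* .
\]
Given $l$, we have $\E X^*=1/l\le2/(l+1)$. Since $l$ is binomial, $\E[1/(l+1)]\le2/(k+1)$. So the probability that $\rho\ge\rho_z$ and $v$ is loud is $O((\rho/d)^{\gamma-\sigma}/k)$.

Bound the supremum over $\rho$ of the last term of \eqref{eq:Z} by the sum over all powers of two $\rho\ge\rho_z$, and take expectations. It then suffices to prove, for each $v\in A$, that
\begin{equation}\label{eq:charge}
\sum_{(z,\rho):\ v\text{ remote}}\frac{\psi(z,\rho)}{k(z,\rho)}\Big(\frac\rho{d(z,v)}\Big)^{\gamma-\sigma}\log\frac{d(z,v)}{\rho}\ \lesssim\ \psi_v .
\end{equation}

\noindent\emph{Step 4: charging to $v$.}
Fix a power of two $R$ and an integer $i\ge1$, and consider the terms with $R\le d(z,v)<2R$ and $\rho=2^{-i}R$. Since $v$ is remote, at least $M(z,\rho)/2$ nodes of $V$ lie within distance $d(z,v)/2$ of $z$. Their distances from $v$ are between $R/2$ and $3R$, so each adds $\Omega(1)$ to $M(v,2R)-M(v,R)$. Thus $M(z,\rho)\lesssim M(v,2R)-M(v,R)$. Lemma~\ref{lem:slow} gives $\psi(z,\rho)\lesssim2^{\sigma i}\psi(v,2R)\le 2^{\sigma i}\psi(v,R)$. Therefore
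\begin{align*}
\psi(z,\rho)=M(z,\rho)\,\psi(z,\rho)^2
&\lesssim4^{\sigma i}\big(M(v,2R)-M(v,R)\big)\,\psi(v,R)\,\psi(v,2R)\\
&=4^{\sigma i}\big(\psi(v,R)-\psi(v,2R)\big).
\end{align*}
Split the disc of radius $2R$ around $v$ into $O(4^i)$ pieces of diameter less than $\rho$. Within each piece, the numbers $1/k(z,\rho)$ sum to at most $1$. So the terms under consideration total
\[
O\big(i\,2^{(2+3\sigma-\gamma)i}\big)\cdot\big(\psi(v,R)-\psi(v,2R)\big).
\]
The sum over $i$ converges. Only values $R>\nu_v/2$ occur, so the sum over $R$ telescopes to at most $\psi(v,\nu_v/2)\lesssim\psi_v$. This proves \eqref{eq:charge}.
\end{proof}

\subsection{The calls}

Assume for now that $|A|\ge3$. The \emph{load} of a ready node $x$ is
\[
L(x)=\sum_{\kappa\in\{\sigma,\tau\}}\ \sum_{z\ne x\text{ ready}}\Big(\frac{h_z}{h_x}\Big)^{\kappa/p}\Big(\frac{\nu_x}{d(x,z)}\Big)^\gamma .
\]
A group is \emph{good} if its members are all ready and have load at most $K_1$.

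\begin{lemma}\label{lem:good}
For a large enough constant $K_1$, the good groups have expected total weight $\Omega(\Phi)$.
\end{lemma}
\begin{proof}
Every group omits some active node. By Lemmas~\ref{lem:groups} and \ref{lem:measure}(b), the groups with all members ready have expected weight $\Omega(\Phi)$. By Lemmas~\ref{lem:measure}(a) and \ref{lem:key},
\[
\E\sum_{x\text{ ready}}\psi_xL(x)\lesssim\E\sum_z\big(W_{\sigma/p}(z)+W_{\tau/p}(z)\big)\lesssim\Phi .
\]
So the groups with a member of load above $K_1$ have expected weight $O(\Phi/K_1)$.
\end{proof}

Fix the outcome of step 1 and a good group with center $y$. For a ready node $z\ne y$, write $s_\kappa(z)=h_z^\kappa/d(z,y)^\alpha$. The group is \emph{outward} if it is a triple with $s_\sigma(a)>s_\sigma(b)$, and its \emph{partner} is then $a$. Otherwise it is \emph{inward}, and its partner is $b$. We will see that the echo handshake serves inward groups and the reciprocal handshake serves outward ones.

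In a triple, Lemma~\ref{lem:slow} gives $r_a\le(K+2)r_y$ and $r_y\le(K+2)r_b$. So $h_a\lesssim h_y\lesssim h_b$ in a good triple. We fix the constant $H$ so that $h_a\le Hh_y$ always holds there.

A good group with partner $x$ is \emph{called} if $x$ is a caller, $y$ is a callee, and
\begin{itemize}
\item if it is inward, the call of $x$ in step 3 is clear at $y$;
\item if it is outward, $1/2\le Y_x\le1$ and both calls of $x$ in step 4 are clear at $y$.
\end{itemize}
In the second case $y$ is eligible.

\begin{lemma}\label{lem:call}
For a small enough constant $q$, each good group is called with probability $\Omega(q)$, given the outcome of step 1.
\end{lemma}
\begin{proof}
For an inner node $z\ne a$ we have $d(a,y)/d(z,y)\le K\le K^2\nu_a/d(z,a)$. For an outer node $z\ne b$, \eqref{eq:outer} gives $d(z,b)\le(K+1)d(z,y)$, and so $d(b,y)/d(z,y)\le K(K+1)\nu_b/d(z,b)$. Recall that $\alpha/p=\gamma$. Summing over ready nodes, we get for $\kappa\in\{\sigma,\tau\}$ that
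\[
\sum_{z\text{ inner}}\Big(\frac{s_\kappa(z)}{s_\kappa(a)}\Big)^{1/p}\lesssim1+L(a),\qquad
\sum_{z\text{ outer}}\Big(\frac{s_\kappa(z)}{s_\kappa(b)}\Big)^{1/p}\lesssim1+L(b),
\]
where the first sum is absent for a pair. In a triple, the partner $x$ is the one of $a,b$ with the larger value of $s_\sigma$. In an outward group we also have
\begin{equation}\label{eq:tau}
\frac{s_\tau(b)}{s_\tau(a)}=\frac{s_\sigma(b)}{s_\sigma(a)}\Big(\frac{h_a}{h_b}\Big)^{\sigma-\tau}\lesssim1 .
\end{equation}
So in each slot that matters to the group, the ratios $t_z=s_\kappa(z)/s_\kappa(x)$ satisfy $\sum_zt_z^{1/p}\lesssim1$.

Condition on the required roles of $x$ and $y$ and, for an outward group, on $1/2\le Y_x\le1$. This event has probability $\Omega(q)$. If a call of $x$ is not clear at $y$, then
\[
\sum_{z\ne x\text{ caller}}\min\{1,2\beta t_z\xi_z\}\ge1,
\]
where $\xi_z=1$ in step 3 and $\xi_z=Y_z^{-p}$ in step 4. In both cases $\Pr[\xi_z>s]\le s^{-1/p}$, which gives $\E\min\{1,t\xi_z\}\le\frac p{p-1}t^{1/p}$. So the sum has expectation $O(q)$. For small $q$, Markov's inequality bounds the failure probability in each slot by $1/4$.
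\end{proof}

We fix this $q$. By Lemmas~\ref{lem:good} and \ref{lem:call}, the called groups have expected weight $\Omega(\Phi)$.

\subsection{The replies}

We now bound the interference that a caller would suffer if every node entitled to reply did so.

Consider first step 3. For a callee $z$ that decoded a caller $u$, and for any caller $x$, let
\[
f_1(z,x)=\Big(\frac{h_u}{h_x}\Big)^\sigma\Big(\frac{\nu_x}{d(z,x)}\Big)^\alpha,\qquad F_1(x)=\sum_zf_1(z,x).
\]
If $x$ is the partner of a called inward group with center $y$, then $d(x,y)\le K\nu_x$. So at $x$, the reply of $z$ is at most $K^\alpha f_1(z,x)$ times as strong as that of $y$.

\begin{lemma}\label{lem:echo}
$\E\sum_{x\text{ caller}}\psi_xF_1(x)\lesssim\Phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:key}, it is enough to show that $\sum_x\psi_xf_1(z,x)\lesssim W_\sigma(z)+\psi_z$ for each callee $z$ that decoded a caller $u$. Let $\rho=d(z,u)\ge\max\{\nu_z,\nu_u\}$. By Lemma~\ref{lem:slow}, $h_u\lesssim r_u\le3r(z,\rho)$. So the callers with $d(x,z)\ge\rho$ contribute $O(W_\sigma(z))$.

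For a caller with $d(x,z)<\rho$, let $e_x=(h_x/h_u)^\sigma(\rho/d(x,z))^\alpha$ be the strength of its call at $z$, relative to that of $u$. As $z$ decoded $u$, we have $\sum_xe_x\le1$. Here $\nu_x<\rho$, and Lemma~\ref{lem:slow} gives $h_u/h_x\lesssim\rho/\nu_x$ and $\psi_x\lesssim(\rho/\nu_x)^\sigma\psi_z$. Therefore
\[
\psi_xf_1(z,x)=\psi_x\,e_x\Big(\frac{h_u}{h_x}\Big)^{2\sigma}\Big(\frac{\nu_x}\rho\Big)^\alpha\lesssim\psi_z\,e_x\Big(\frac{\nu_x}\rho\Big)^{\alpha-3\sigma}\le\psi_ze_x .
\]
These callers contribute $O(\psi_z)$.
\end{proof}

Consider next step 4. For an eligible callee $z$ and any caller $x$, let
\[
f_2(z,x)=\frac{Y_x^{-p}h_x^\tau}{S_z\,d(x,z)^\alpha},\qquad F_2(x)=\sum_zf_2(z,x),
\]
with $f_2(z,x)=0$ for all other $z$. If $x$ is the partner of a called outward group, the reply of the center reaches $x$ with strength $Y_x^ph_x^{-\tau}$. The reply of $z$ is $f_2(z,x)$ times as strong. Note that $f_2(z,x)$ is also the strength of the second call of $x$ at $z$, relative to the call decoded there. In particular, $f_2(z,x)\le1$.

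\begin{lemma}\label{lem:recip}
Given the outcome of step 1, and given that $x$ is a caller with $1/2\le Y_x\le1$, we have $\E F_2(x)\lesssim1$.
\end{lemma}
\begin{proof}
Put a ready node $z\ne x$ in class $0$ if $h_z\ge h_x$, and in class $i\ge1$ if $h_z=2^{-i}h_x$. Let $z$ be the $k$-th closest node to $x$ in class $i$. We bound $f_2(z,x)$ in two ways.

If $z$ is eligible with caller $u$, then the first call of $u$ is at least as strong at $z$ as that of $x$. This rearranges to $f_2(z,x)\le(h_u/h_x)^{\sigma-\tau}$. Since $h_u\le Hh_z$ and $f_2(z,x)\le1$, we get in every class that
\[
f_2(z,x)\lesssim2^{\tau i}\cdot2^{-\sigma i}.
\]

Each of the $k-1$ earlier nodes $w$ of the class has $d(w,z)\le2d(x,z)$ and $h_w\ge2^{-i}h_x$. If $w$ is a caller, then $S_z$ is at least the strength of its second call, so $f_2(z,x)\lesssim2^{\tau i}Y_w^p$. Let $Y^*$ be the minimum of $1$ and the variables $Y_w$ of these callers. For $t\le1$ we have $\Pr[Y^*>t]\le(1-qt/2)^{k-1}$. As $q$ is a constant, it follows that
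\[
\E f_2(z,x)\lesssim2^{\tau i}\,\E (Y^*)^p\lesssim2^{\tau i}\cdot k^{-p}.
\]

Let $\theta=(1+1/p)/2$, so that $\sigma(1-\theta)=2\tau$. The geometric mean of the two bounds, with exponents $1-\theta$ and $\theta$, gives $\E f_2(z,x)\lesssim2^{-\tau i}k^{-(p+1)/2}$. This is summable over $i$ and $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
If $|A|=2$, the plain handshake retires one of the nodes with probability $1/2$, and the two weights are within a constant factor by Lemma~\ref{lem:slow}.

Let $|A|\ge3$. For a called group $G$ with partner $x$, let $F(G)$ be $K^\alpha F_1(x)$ if $G$ is inward and $F_2(x)$ if it is outward. Each node is in $O(1)$ groups, so Lemmas~\ref{lem:echo} and \ref{lem:recip} give
\[
\E\sum_{G\text{ called}}\omega(G)F(G)\lesssim\Phi .
\]
Hence, for a large enough constant $K_2\ge1$, the called groups with $F(G)\le K_2$ still have expected weight $\Omega(\Phi)$. Nothing so far depends on $q'$ or on the coins that decide who replies. Set $q'=1/(4\beta K_2)$.

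Take such a group, with center $y$ and partner $x$. In the handshake that serves it, the coin of $y$ says to reply with probability $q'$. The other nodes whose coins say so have expected total strength at $x$ at most $q'K_2=1/(4\beta)$ times that of $y$. So with probability at least $q'/2$, either $y$ has already retired or its reply is clear at $x$. In both cases $y$ retires in this phase. Since $\psi_y\ge\omega(G)$ and $y$ is in $O(1)$ groups, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Weights never increase. By Lemma~\ref{lem:progress}, each phase therefore multiplies the expected potential by at most $1-c$, for a constant $c>0$. Initially $\Phi\le n$, and $\Phi\ge1/n$ as long as two nodes are active. By Markov's inequality, two nodes are still active after $t$ phases with probability at most $n^2(1-c)^t$.
\end{proof}

\noindent\textbf{Remark.} The plane entered only through packing. If packing holds in a metric space with an exponent $m<\alpha$ in place of $2$, the same proof applies with $\gamma=(\alpha+m)/2$ and $\sigma=\min\{1,\gamma-m\}/4$. Also, observed strengths are used only to set $h_y$ and the power $1/S_z$, so it is enough to know them up to a constant factor.

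\section{Noise and the Range of Powers}
\label{sec:noise}

Now let $N>0$. Assume that the nodes know $N$ and a bound $\nb\ge n$ with $\nb=n^{O(1)}$, which we may take to exceed any given constant. ``With high probability'' means with probability $1-\nb^{-c}$ for any prescribed constant $c$, on which the other constants may depend. The nodes are free to agree on any unit of length. They then pick the unit of power so that $N=\nb^{-3\alpha}$, and run \textbf{Merge} in these units.

\begin{lemma}\label{lem:noise}
There is a constant $\lambda\ge2$ such that, with high probability, the following holds after $O(\log\nb)$ phases. No two active nodes are within distance $\nb^{-2/\sigma}$, and no power or link length has exceeded $\nb^\lambda$.
\end{lemma}
\begin{proof}
Add the term $\nb^3R^\sigma$ to $M(x,R)$. Lemma~\ref{lem:slow} and the monotonicity of $\psi$ still hold, and hence so does Lemma~\ref{lem:groups}. So does Lemma~\ref{lem:key}: in Step 2 we count the new term with the far nodes, and we allow $J=\infty$, in which case no node is remote.

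Consider a phase in which some active node has $\nu_x\le\nb^{-2/\sigma}$. Then $\Phi\ge1/(2\nb)$. We claim that Lemma~\ref{lem:progress} holds in such a phase. A node with $\nu_x>1$ has weight at most $\nb^{-3}$, so we may discard all groups that contain one.

Call a remaining pair \emph{isolated} if no third active node is within distance $\nb$ of its center. In the plain handshake its signals have strength at least $K^{-\alpha}$, while interference and noise are $O(\nb^{1-\alpha})$. So one of its members retires in the phase with probability at least $1/2$. This proves the claim if isolated pairs carry half of the remaining weight. Otherwise, discard them too.

Each group now has an active non-member $w$ within distance $\nb$ of its center. Use this $w$ in Lemma~\ref{lem:measure}(b). Add to the definition of a good group that $w$ is a beacon and that all the $X_v$ lie in $[\nb^{-2},\nb]$. The latter fails with probability only $O(1/\nb)$. Under these conditions each member $x$ has
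\[
\nu_x/\nb\le r_x\lesssim\nb^2 .
\]

Our upper bounds on $L$, $F_1$ and $F_2$ hold whichever non-beacons are ready. The only fact about decoding that they use is that a decoded signal exceeds all others together. So noise does not affect them. The signals that we needed to be decoded were all clear, and it remains to check that they have strength at least $2\beta N$.
\begin{itemize}
\item In step 1 they have strength at least $r_x^{-\alpha}\gtrsim\nb^{-2\alpha}$.
\item For $\kappa\in\{\sigma,\tau\}$ we have $s_\kappa(b)\gtrsim(\nu_b/\nb)^\kappa\nu_b^{-\alpha}\ge1/\nb$. By the choice of partner and \eqref{eq:tau}, the calls that matter have strength $\Omega(1/\nb)$.
\item An echo is as strong as the call it answers. A reciprocal reply to the partner $x$ has strength $Y_x^ph_x^{-\tau}\gtrsim1/\nb$.
\end{itemize}
This proves the claim. The first assertion of the lemma follows as in the proof of Theorem~\ref{thm:main}, setting $\Phi=0$ once no two active nodes are within distance $\nb^{-2/\sigma}$.

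Every decoded signal has strength at least $N$. So scales are at most $2N^{-1/\alpha}$ and reciprocal powers are at most $1/N$. With high probability, all the $X_v$ and $Y_u$ ever drawn are at least $\nb^{-O(1)}$. Thus all powers are at most $\nb^{O(1)}$. Finally, a link that works with power $P$ has length at most $(P/N)^{1/\alpha}$.
\end{proof}

If the nodes know an upper bound $d_{\max}$ on their distances, they can choose the unit of length so that $d_{\max}=\nb^{-2/\sigma}$. This gives the next result, whose assumptions are all made in \cite{HM12d}.

\begin{theorem}\label{thm:noise}
Let $N>0$, and suppose the nodes know $\nb$ and $d_{\max}$. With high probability, they build a bi-tree and aggregate their values in $O(\log n)$ slots, using powers of at most $n^{O(1)}Nd_{\max}^\alpha$.
\end{theorem}

\section{Extensions to other network problems}
\label{sec:ext}

\subsection{Counting and naming}
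If every value is $1$, each node learns the sizes of the subtrees of its children, and the root learns $n$. In one pass of the downward schedule, each node receives $n$ and an interval of labels, keeps one label, and divides the rest among its children. So, given $\nb$, the nodes can learn $n$ exactly and number themselves $1,\dots,n$ in $O(\log n)$ slots, with high probability.

\subsection{Multi-hop networks}
Suppose that powers may not exceed $P_{\max}$, so that no link is longer than $\Gamma=(P_{\max}/(\beta N))^{1/\alpha}$. As is customary, fix a constant $0<\eta<1$ and assume that the graph joining nodes at distance at most $(1-\eta)\Gamma$ is connected. Let $D$ be its diameter in hops. Constants may now depend on $\eta$.

\begin{theorem}\label{thm:multi}
Suppose the nodes know $\nb$ and their own positions, and one of them is designated as the sink. With high probability, the aggregate can be delivered to the sink in $O(D+\log n)$ slots, including all setup.
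\end{theorem}
\begin{proof}
Choose the unit of length so that $\Gamma=\nb^{\lambda+2}$. Then $P_{\max}=\beta\nb^{\alpha(\lambda-1)}\ge\nb^\lambda$, so Lemma~\ref{lem:noise} applies. After $O(\log n)$ slots the active nodes are at least $\Gamma/\nb^{O(1)}$ apart. Each node is within distance $n\nb^\lambda\le\Gamma/\nb$ of its \emph{representative}, the active node that holds its value.

The rest uses the standard technique of grid coloring. Suppose each cell of a grid of side $s$ has at most one active node, and let $C$ be a constant. Color the cells by their two indices modulo $k$, and let the colors take turns transmitting at full power. Consider a listener within distance $\min\{Cs,(1-\eta/2)\Gamma\}$ of a transmitter. Its interference is $O(P_{\max}/(ks)^\alpha)$, which is an arbitrarily small fraction of the signal for a large constant $k$. The noise is at most a fraction $(1-\eta/2)^\alpha/\beta$ of the signal. So in $O(1)$ slots every active node reaches all nodes within that distance.

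Take nested grids of sides $2^{-j}\eta\Gamma/10$. For some $j=O(\log n)$, every cell has at most one active node. To pass to the next coarser grid, the at most four active nodes in each of its cells exchange identifiers and values, and all but the one with the least identifier retire. We reach $j=0$ in $O(\log n)$ slots.

Every node is now within distance $\Gamma/\nb+\sqrt2\,\eta\Gamma/10\le\eta\Gamma/4$ of its representative. So the graph joining active nodes at distance at most $(1-\eta/2)\Gamma$ is connected and has diameter at most $D$. A round of message passing in it takes $O(1)$ slots. The representative of the sink, identified by a flag that travels with the values, floods this graph and collects the sum along the resulting tree in $O(D)$ rounds. The result then descends to the sink in $O(\log n)$ slots.
\end{proof}

\section{Conclusion}

Wireless nodes that know nothing of their placement can connect and aggregate as fast, up to a constant factor, as they could under a centrally computed schedule. Our algorithm relies on randomness and on observing the strength of decoded messages. It would be interesting to know whether polylogarithmic time, independent of $\Delta$, is possible without one or the other.

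\appendix

\section{Proof of Lemma \ref{lem:groups}: Finding the groups}
\label{app:groups}

Let $k\ge2$ be a large constant, and put $K=3k$, $\mu=(k+2)^\sigma$ and $\varepsilon=4\mu/k$. Call an active node \emph{paired} if it is the center of some pair, and let $\Pi$ be the total weight of the paired nodes. For each paired $y$, put one pair $(y,b)$ in the family. Its weight is $\Omega(\psi_y)$ by Lemma~\ref{lem:slow}. Every $y$ that uses a given $b$ has $d(y,b)\le K\nu_b$ and $\nu_y\ge\nu_b/K$, so by packing there are $O(1)$ of them.

To find triples, run Kruskal's minimum spanning tree algorithm on $A$, and record its merges in a binary tree with leaf set $A$. An internal vertex $v$ stands for a cluster $C_v$, created by an edge of length $\ell_v$. The cluster $C_v$ is connected by spanning tree edges of length at most $\ell_v$. Each of its two child clusters is at distance at least $\ell_v$ from the rest of $A$. In particular, a leaf child $y$ of $v$ has $\nu_y=\ell_v$.

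Call $v$ a \emph{cherry}, a \emph{twig} or a \emph{fork} if it has two, one or no leaf children, respectively. Both leaves of a cherry are paired. The leaf of a twig $v$ is denoted $y_v$. A twig is \emph{compact} if $C_v$ has diameter at most $k\ell_v$, and \emph{spread} otherwise.

\smallskip\noindent\emph{Spread twigs.}
We claim that the unpaired leaves of spread twigs have total weight at most $\varepsilon\Phi$. Let $y=y_v$ be such a leaf. Some node of $C_v$ is farther than $k\nu_y/2$ from $y$. Follow the spanning tree from $y$ towards it, and stop on first getting that far. This path has length at least $k\nu_y/2$, has no edge longer than $\nu_y$, and stays within distance $k\nu_y$ of $y$.

Root the spanning tree, and let $u(e)$ be the endpoint of edge $e$ that is farther from the root. Different edges have different $u(e)$, and $\nu_{u(e)}\le|e|$. For $e$ on the path of $y$, Lemma~\ref{lem:slow} gives $\psi_y\le\mu\psi_{u(e)}$. Hence
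\[
\psi_y\le\frac{2\mu}k\sum_{e\text{ on the path of }y}\frac{|e|}{\nu_y}\,\psi_{u(e)} .
\]
Suppose the paths of $y\ne y'$ share an edge and $\nu_y\le\nu_{y'}\le2\nu_y$. Then $d(y,y')\le3k\nu_y$, so both nodes are paired, a contradiction. Thus for each edge $e$, the ratios $|e|/\nu_y$ sum to at most $2$ over the paths through $e$. The claim follows.

\smallskip\noindent\emph{Compact twigs.}
Give each internal vertex the weight $w(v)=\min_{x\in C_v}\psi(x,\ell_v)$. These weights do not decrease as we descend the tree. A leaf child $y$ of $v$ has $w(v)\le\psi_y$. If $v$ is a compact twig, then also $\psi_{y_v}\le\mu\,w(v)$, by Lemma~\ref{lem:slow}.

Suppose that $v$, its child $v'$ and its grandchild $v''$ are all compact twigs. Then $(y_{v''},y_{v'},y_v)$ is a triple with inner set $C_{v''}$, and its weight is at least $w(v)$. Add all such triples to the family, and let $T$ be their total weight. A node is a member of at most three of them.

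The spread twigs have total weight at most $\Pi+\varepsilon\Phi$, and the cherries at most $\Pi$. Mapping each fork to the leftmost cherry in its right subtree is injective, so the forks also weigh at most $\Pi$. If a compact twig is not the top of a triple, then descending one or two steps from it leads to a spread twig, a cherry or a fork. Each such vertex is reached from at most two twigs. So the compact twigs weigh at most $T+2(3\Pi+\varepsilon\Phi)$.

Every unpaired node is the leaf of a twig. Therefore
\[
\Phi\le\Pi+\varepsilon\Phi+\mu\,(T+6\Pi+2\varepsilon\Phi).
\]
Since $\sigma\le1/4$, we have $(1+2\mu)\varepsilon\le12\mu^2/k\le1/2$ for large $k$. Then $\Pi+T=\Omega(\Phi)$, as required. \qed

\end{document}
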